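\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\uL}{\underline L}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}\ }

\begin{document}

\title{Single-bubble blow-up for the spinorial Yamabe equation on every closed spin manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
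\maketitle

\begin{abstract}
We prove that every closed spin manifold of dimension $m\ge3$, with any
spin structure, carries a smooth metric for which the spinorial Yamabe
equation has a single-bubble blow-up sequence. The metric can be
obtained from any given one by a $C^0$-small change in an arbitrarily
small ball, and harmonic spinors are allowed. The solutions are local
minimizers of the spinorial Sobolev quotient, and their energies tend to
the bubble energy from below. Wei and Xu had constructed single-bubble
blow-up on spheres of dimension $m\ge20$. In low dimensions our main
tool is a way of prescribing the Taylor series of the mass endomorphism
by rapidly rotating perturbations of the metric.

\medskip\noindent\textbf{Keywords.} Dirac operator, spinorial Yamabe
equation, blow-up, mass endomorphism.
\end{abstract}

\tableofcontents

\section{Introduction}

For the scalar Yamabe equation, the dimension decides whether positive
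solutions can blow up. Away from the round sphere, and given the positive
mass theorem, they form a compact set through dimension $24$ (see
\cite{KMS}). From dimension $25$ on there are smooth counterexamples,
due to Brendle \cite{Br} and to Brendle and Marques \cite{BM}.

We study the same question for the spinorial Yamabe equation
\begin{equation}\label{SY}
 D_g\psi=|\psi|^{2/(m-1)}\psi
\end{equation}
on a closed spin manifold $(M,g,\sigma)$ of dimension $m$. Put
$2^*=2m/(m-1)$ and $q=2m/(m+1)$. A solution has energy
$\frac1{2m}\int|\psi|^{2^*}$. On $\R^m$ the solutions of least energy
are the standard bubbles
\begin{equation}\label{bubble}
 z_P(x)=\frac{(m\lm)^{(m-1)/2}}{(\lm^2+|y|^2)^{m/2}}\,(\lm-y)\cdot\ga,
 \qquad y=x-\xi,\quad P=(\lm,\xi,\ga),
\end{equation}
where $\lm>0$, $\xi\in\R^m$ and $\ga$ is a unit spinor. Their energy is
$E_0=\frac1{2m}(\frac m2)^m\operatorname{Vol}(S^m)$.

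\begin{Def}
Solutions $\psi_j$ of \eqref{SY} for a fixed metric form a
\textit{single-bubble blow-up sequence} at $p$ if
$\|\psi_j-\chi z_{P_j}\|_{L^{2^*}(M)}\to0$ with $\lm_j\to0$ and
$\xi_j\to0$. Here we use coordinates centered at $p$ and orthonormal at
$p$, and $\chi$ is a cut-off equal to one near $p$.
\end{Def}

Isobe, Sire and Xu found such sequences for metrics of finite regularity
on spheres (see \cite{ISX}). The closest earlier result is due to Wei and
Xu \cite[Theorem~1.2]{WX}. They construct smooth metrics on $S^m$ with
single-bubble blow-up for every $m\ge20$, and they show that $20$ is
sharp for bubbles centered in a radial polynomial metric profile at the
scale of that profile. Their examples in lower dimensions have unbounded
energy. For compactness near the energy $E_0$ on the round sphere with a
prescribed coefficient, see Li and Tang \cite{LT}.

We remove both the dimension bound and the restriction on the manifold.

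\begin{Thm}\label{main}
Let $(M,\hat g,\sigma)$ be a closed connected spin manifold of dimension
$m\ge3$, let $O\subset M$ be open and nonempty, and let $\alpha>0$. There
is a smooth, non-locally conformally flat metric $g$, with $g=\hat g$
outside $O$ and $\|g-\hat g\|_{C^0}<\alpha$, for which the following
statements hold.
\begin{itemize}
\item[$(1)$] Equation \eqref{SY} has a single-bubble blow-up sequence
$\{\psi_j\}$ of $C^1$ solutions at a point of $O$. Each $|\psi_j|$
attains its maximum at exactly one point.
\item[$(2)$] The energies are less than $E_0$ and tend to $E_0$. Each
$\psi_j$ is a local minimizer in $W^{1,q}$ of
$\|D_g\psi\|_q^2/\int\langle D_g\psi,\psi\rangle$.
\item[$(3)$] If $(M,\hat g)$ is the round sphere, then $g$ can be chosen
so that the $\psi_j$ are smooth and nowhere vanishing.
\end{itemize}
\end{Thm}

The theorem fails for $m=2$, since every metric on $S^2$ is conformally
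round. It does not conflict with the threshold of \cite{WX}, because our
bubbles are much smaller than the perturbations that produce them. We do
not prove that the solutions have no zeros when $M$ is not a sphere, and
we do not treat surfaces of positive genus or locally conformally flat
metrics.

The proof has the same outline in all cases. We first arrange that small
bubbles near a point cost more than $E_0$. A perturbation that is as
small as we like in $C^j$ then lowers the energy inside a tiny ball, but
not on its boundary, and so traps a local minimizer. Repeating this for
$j\to\infty$ gives a smooth metric. Table~\ref{tab} lists the competing
terms for a bubble of scale $\lm$.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.4}
\caption{The three cases in the proof of Theorem~\ref{main}}\label{tab}
\begin{tabular}{|c|l|l|l|}
\hline
&\textbf{Manifold}&\textbf{Raises the energy}&\textbf{Lowers the energy}\\
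\hline
A&$m\ge7$&derivative of curvature, $\lm^6$&Weyl tensor, $\lm^4$\\
\hline
B&$m=4$, $\widehat A(M)\ne0$&volume deficit, $\lm^4$&Weyl tensor, $\lm^4|\ln\lm|$\\
\hline
C&$3\le m\le6$, not B&volume deficit, $\lm^m$&mass endomorphism, $\lm^{m-1}$\\
\hline
\end{tabular}
\end{table}

In case C the obstacle is the mass endomorphism of Ammann, Humbert and
Morel \cite{AHM}. It depends on the whole manifold, is generically
nonzero (see \cite{ADHH}), and dominates the volume term. We make it
vanish to infinite order at one point, one finite jet at a time.

Several ingredients come from earlier work. Perturbations built from a
Weyl tensor go back to \cite{Br}, and the fact that they can lower the
spinorial energy is shown in \cite[Example~5.10]{WX}. The second-order
effect of a rotating perturbation on the Dirac spectrum was studied on
the three-torus by Downes, Levitin and Vassiliev \cite{DLV}. The sign of
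our volume deficit is an instance of Serre's determinant inequality
\cite{Se}. The coercivity argument in Proposition~\ref{lower} follows the
method of \cite{FZ,WZ}, and the last two steps of
Section~\ref{sec:proof} follow \cite[Section~5.5]{WX}.

The paper is organized as follows. Section~\ref{sec:pre} fixes a
reference metric and collects formulas for the bubbles.
Section~\ref{sec:min} reduces the problem to energy estimates for test
spinors, which we compute in Section~\ref{sec:test}.
Section~\ref{sec:wells} constructs the metrics, and
Section~\ref{sec:proof} proves the theorem.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations and conventions}

We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian
product and $(\cdot,\cdot)$ for its integral. Vectors and forms act by
Clifford multiplication, and $\omega=\operatorname{Vol}(S^{m-1})$. We fix
a radial cut-off $\chi$ supported in $B_1$ and equal to one on $B_{1/2}$,
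and put $\chi_\rho=\chi(\cdot/\rho)$. A cut-off multiplying a bubble is
centered at $\xi$ unless stated otherwise. Equation \eqref{SY} and the
quantities $\|\psi\|_{2^*}$, $\|D\psi\|_q$ and $(D\psi,\psi)$ are
conformally invariant. We will often use the following observation.
\begin{itemize}
\item[(R)] A form of degree at least three on $\R^m$ is zero if it is
invariant under $m-2$ reflections with mutually orthogonal normals.
\end{itemize}

\subsection{The reference metric and its perturbations}

A metric is $D$-minimal if $\dim\ker D$ equals the lower bound given by
the index theorem. Among the metrics that agree with $\hat g$ outside a
given ball, the $D$-minimal ones are $C^1$-open and $C^\infty$-dense (see
\cite[Corollary~1.2]{ADH}). Flattening a metric near a point is a
$C^1$-small change. Hence we can fix a $D$-minimal metric $g_0$ that is
$C^0$-close to $\hat g$, equals $\hat g$ outside $O$, is flat on a ball
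in $O$, and fails to be conformally flat somewhere else. If $\hat g$ is
round, we instead flatten it near a point by a conformal change. After
scaling, the flat ball is $B_2\subset\R^m$.

In case C the operator $D_{g_0}$ is invertible. In case B its kernel is
nonzero and consists of spinors of one chirality, which we call positive.
By unique continuation we may then assume that some harmonic spinor is
nonzero at $0$. The kernel is a quaternionic vector space and the fiber
$\mathbb S^+$ has quaternionic dimension one, so evaluation at $0$ maps
the kernel onto $\mathbb S^+$.

All metrics below have the form $g=\exp h$ on $B_2$ and equal $g_0$
elsewhere, where $h$ is a small smooth symmetric trace-free tensor
supported in $B_{1/4}$. They have the same volume form. We identify their
spinor bundles as in \cite{BG}. With $A=e^{-h/2}$, we have on $B_2$ (see
\cite[Proposition~3.2]{AGHM} and \cite[Sections~5.1 and~5.2]{WX})
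\begin{gather}
 D_g=\sum A_{ij}\,e_i\cdot\partial_j+\tfrac12\diver A+\Theta_h,\label{Dh}\\
 \begin{split}
 \Theta_h&=\tfrac14\sum A_{ia}(\partial_aA_{jb})(A^{-1})_{bk}\,
          dx^i\wedge dx^j\wedge dx^k\\
 &=-\tfrac1{16}\sum(\partial_ih_{jl})h_{lk}\,dx^i\wedge dx^j\wedge dx^k
          +O(|h|^2|\nabla h|).
 \end{split}\label{Theta}
\end{gather}
Let $\dist(g,g')$ be the norm of $D_g-D_{g'}\colon W^{1,q}\to L^q$. Then
$\dist(g,g_0)\le C(\|h\|_\infty+\|\nabla h\|_m)$, and this bound is
unchanged when $h$ is dilated.

Let $\Pi_g$ be the $L^2$ projection onto $\ker D_g$, and let $G_g$ be the
inverse of $D_g$ on the orthogonal complement, extended by zero. By
$D$-minimality, $\dim\ker D_g$ is constant when $\dist(g,g_0)$ is small.
Thus $\Pi_g$ and $G_g$, as operators $L^q\to W^{1,q}\subset L^{2^*}$, are
continuous in $g$ and uniformly bounded. We always stay in such a
neighborhood of $g_0$.

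\subsection{The standard bubbles}

The Euclidean Dirac operator $D_0$ has inverse $G_0$, with kernel
$-\omega^{-1}(x-x')/|x-x'|^m$. For $z=z_P$ put
\[
 \vr=(m\lm)^{(m-1)/2},\qquad \kappa=\vr(\lm^2+|y|^2)^{-m/2},\qquad
 \Psi_0=\Psi_0^\ga=-\frac{y\cdot\ga}{|y|^m}.
\]
Then $z=\kappa(\lm-y)\cdot\ga$ and $|z|^{2^*-2}=m\lm/(\lm^2+|y|^2)$, and
$\vr^{-1}z\to\Psi_0$ as $\lm\to0$. Let $\mathcal M$ be the manifold of
bubbles, and let $\cN_z$ be the pointwise derivative of
$\psi\mapsto|\psi|^{2^*-2}\psi$ at $z$. We use two known facts.
\begin{itemize}
\item[(F1)] On $\R^m$ we have $(G_0u,u)\le\nu\|u\|_q^2$, where
$\nu=(2mE_0)^{-1/m}$. If $\|u_n\|_q^q\to2mE_0$ and equality holds in the
limit, then $\inf_P\|u_n-D_0z_P\|_q\to0$. This follows from the stability
inequality of Wang and Zhang \cite[Theorem~1.1]{WZ}.
\item[(F2)] The solutions $w\in L^{2^*}$ of $D_0w=\cN_zw$ are exactly the
elements of $T_z\mathcal M$ (see \cite{Is13} and \cite[Lemma~5.5]{WX}).
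\end{itemize}
Since $\partial_jz=-my_j(\lm^2+|y|^2)^{-1}z-\kappa\,e_j\cdot\ga$, formula
\eqref{Dh} gives
\begin{align}
 (D_g-D_0)z&=\kappa\tr(A-I)\ga
 +\Big(\tfrac12\diver A-\frac{m(A-I)y}{\lm^2+|y|^2}+\Theta_h\Big)\cdot z,
 \label{source}\\
 \langle(D_g-D_0)z,z\rangle&=\kappa^2\Big[\lm\tr(A-I)
 +\big\langle(2\lm\,y\wedge\Theta_h+\lm^2\Theta_h-y\Theta_hy)\cdot\ga,\ga\big\rangle\Big].
 \label{pairing}
\end{align}
The Clifford product $y\Theta_hy=|y|^2\Theta_h-2y\wedge\iota_y\Theta_h$ is
again a three-form.

\section{A local minimization}\label{sec:min}

\subsection{The dual energy}

We use the dual form of the variational problem of \cite{Am}. For
$u\in\mathcal E_g=\{u\in L^q:\Pi_gu=0\}$ and $Z\in W^{1,q}$, set
\begin{gather*}
 J_g(u)=\tfrac1q\|u\|_q^q-\tfrac12(G_gu,u),\qquad I_g(u)=\sup_{t>0}J_g(tu),\\
 L_g(Z)=\tfrac12(D_gZ,Z)-\tfrac1{2^*}\|Z\|_{2^*}^{2^*},\qquad
 e_g(Z)=D_gZ-|Z|^{2^*-2}Z.
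\end{gather*}
If $(G_gu,u)>0$, then $I_g(u)=\frac1{2m}\big(\|u\|_q^2/(G_gu,u)\big)^m$.
Write
\[
 b(U,v)=\tfrac1q|U+v|^q-\tfrac1q|U|^q-|U|^{q-2}\langle U,v\rangle,
\]
so that $c(|U|+|v|)^{q-2}|v|^2\le b(U,v)\le C|v|^q$. Take
$U=|Z|^{2^*-2}Z$, $v=u-U$ and $e=e_g(Z)$. Expanding and using
$G_gD_gZ=Z-\Pi_gZ$ gives the identity
\begin{equation}\label{identity}
 J_g(u)=L_g(Z)+\int_Mb(U,v)-\tfrac12\big(G_g(v-e),v-e\big),
 \qquad u\in\mathcal E_g.
\end{equation}

\begin{Lem}\label{upper}
If $\lm$, $\|Z-\chi z_P\|_{2^*}$ and $\|e_g(Z)\|_q$ are small, then
$I_g(D_gZ)\le L_g(Z)+C\|e_g(Z)\|_q^q$.
\end{Lem}
\begin{proof}
For $u=D_gZ$ we have $v=e$, so \eqref{identity} gives this bound for
$J_g(u)$. Both $\|u\|_q^q$ and $(G_gu,u)$ equal
$\|Z\|_{2^*}^{2^*}+O(\|e\|_q)$. Hence $I_g(u)-J_g(u)=O(\|e\|_q^2)$.
\end{proof}

\subsection{The energy near the boundary of a small ball}

For a ball $\cB$, let $\mu_\cB(u)=\int_\cB|u|^q/\int_M|u|^q$. Let
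$\Lambda$ be a uniform bound for $G_g\colon L^q\to L^{2^*}$. Fix
$\eta\in(0,\frac1{10})$ such that $\Lambda t^{2/q}<\nu t$ for
$0<t\le3\eta$.

\begin{Lem}\label{conc}
Let $\cB_n=B_{r_n}(x_n)$ shrink to $0$. Suppose that either
$\dist(g_n,g_0)\to0$, or $g_n=g$ is fixed and $h(0)=0$. Let
$u_n\in\mathcal E_{g_n}$ satisfy $\|u_n\|_q^q=2mE_0$,
$I_{g_n}(u_n)\le E_0$ and $\mu_{\cB_n}(u_n)\ge1-3\eta$. Then
$I_{g_n}(u_n)\to E_0$, and there are $P_n$ with
\[
 \|u_n-\chi D_0z_{P_n}\|_q\to0,\qquad \xi_n\in\cB_n,\qquad \lm_n\le Cr_n
\]
for large $n$. If also $\mu_{\cB_n}(u_n)\le1-\eta$, then
$r_n-|\xi_n-x_n|\le C\lm_n$. The constant $C$ depends only on $m$ and
$\eta$.
\end{Lem}
\begin{proof}
Let $f_n$ be bounded in $L^q$ and supported in $B_{\rho_n}(x_n)$, where
$\rho_n\to0$. Let $\phi_n$ be $G_0f_n$ cut off at distance
$\sqrt{\rho_n}$ from $x_n$. The decay of the kernel gives
$\|G_0f_n-\phi_n\|_{2^*}+\|D_0\phi_n-f_n\|_q\to0$, and $\phi_n$ is
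bounded in $W^{1,q}$. Under either hypothesis on $g_n$ we get
$\|D_{g_n}\phi_n-f_n\|_q\to0$. Moreover, $\Pi_{g_n}\phi_n\to0$ because
the supports shrink. Hence
\begin{equation}\label{param}
 \|G_{g_n}f_n-\phi_n\|_{2^*}\to0.
\end{equation}

By the pigeonhole principle, choose $\rho_n\ge r_n$ with $\rho_n\to0$
such that the integral of $|u_n|^q$ over
$B_{\sqrt{\rho_n}}(x_n)\setminus B_{\rho_n}(x_n)$ tends to zero. Let
$f_n$ be the part of $u_n$ in $B_{\rho_n}(x_n)$. Along a subsequence, the
proportion of $\int|u_n|^q$ outside this ball tends to some $t\le3\eta$.
By \eqref{param} the cross terms vanish in the limit, so (F1) gives
\[
 \nu\le\liminf\frac{(G_{g_n}u_n,u_n)}{\|u_n\|_q^2}
 \le\nu(1-t)^{2/q}+\Lambda t^{2/q}.
\]
The choice of $\eta$ forces $t=0$. Thus $f_n$ is a maximizing sequence in
(F1), which gives $P_n$ and the limit of the energies. For large $n$ the
bubble has more than two thirds of its mass in $\cB_n$, and in the last
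case at least $\eta/2$ of it outside. This gives the bounds on $\lm_n$
and $\xi_n$.
\end{proof}

For $\cB=B_r(x_0)$ we call
$\{u\in\mathcal E_g:1-3\eta\le\mu_\cB(u)\le1-\eta\}$ the \textit{collar}
of $\cB$. With $C$ as in the lemma, put $C_0=2C+2$ and define the
\textit{rim} of $\cB$ by
\[
 \mathcal R(\cB)=\big\{(\lm,\xi):\ 0<\lm\le C_0r,\
 \big||\xi-x_0|-r\big|\le C_0\lm\big\}.
\]
Given $\delta>0$, a \textit{test family} over a set of pairs $(\lm,\xi)$
consists of spinors $Z_P\in W^{1,q}$, defined for these pairs and all
unit $\ga$, which are continuous in $P$ for the $L^{2^*}$ norm and
satisfy $\|Z_P-\chi z_P\|_{2^*}\le\delta$. Given $C_*>0$, put
\[
 \uL_g(Z)=L_g(Z)-C_*\|e_g(Z)\|_q^2.
\]

\begin{Prop}\label{lower}
There are $\delta,C_*>0$, depending only on $g_0$, with the following
property. Let $\dist(g,g_0)<\delta$, $\cB\subset B_\delta$ and
$E\le E_0$. Suppose that for some $\lm_1>0$ each of the sets
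$\mathcal R(\cB)\cap\{\lm\le4\lm_1\}$ and
$\mathcal R(\cB)\cap\{\lm\ge\lm_1\}$ has a test family with
$\uL_g(Z_P)\ge E$. Then $I_g\ge E$ on the collar of $\cB$.
\end{Prop}
\begin{proof}
Suppose that the statement fails for $\delta=1/n$ and $C_*=n$, with data
$g_n,\cB_n,E_n$ and with $u_n$ in the collar such that
$I_{g_n}(u_n)<E_n$. Normalize $u_n$ and take $P_n$ as in
Lemma~\ref{conc}. The set
$\{\lm_n/2\le\lm\le2\lm_n,\ |\xi-\xi_n|\le\lm_n\}$ lies in the domain of
one of the two families, which we denote by $Z^n_P$. Translate by $\xi_n$
and dilate by $\lm_n$. Along a subsequence, $u_n\to U=D_0z$ in $L^q$,
where $z=z_{1,0,\ga}$.

\step{Step 1. Choice of the parameters.}
Let $w_i$ be a basis of $\R z\oplus T_z\mathcal M$, and let $w_i^n$ be
its cut-off to the chart. The maps
\[
 (t,P)\mapsto\big((tu_n-|Z_P^n|^{2^*-2}Z_P^n,\ w_i^n)\big)_i
\]
converge uniformly to $((tU-D_0z_P,w_i))_i$ near $t=1$, $P=(1,0,\ga)$.
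The limit vanishes at this point. Its differential there is invertible,
because $U$ is a multiple of $\cN_zz$ and $\cN_z$ is positive definite.
By Brouwer's theorem the maps have zeros $(t_n,P_n')$ converging to this
point. Put $Z_n=Z^n_{P_n'}$, $U_n=|Z_n|^{2^*-2}Z_n$ and
$v_n=t_nu_n-U_n$. Then $\|v_n\|_q\to0$ and $(v_n,w_i^n)=0$.

\step{Step 2. Coercivity.}
We claim that, for some $c>0$ and all large $n$,
\begin{equation}\label{coercive}
 \int b(U_n,v_n)-\tfrac12(G_{g_n}v_n,v_n)\ge c\|v_n\|_q^2.
\end{equation}
Otherwise, along a subsequence, $f_n=v_n/\|v_n\|_q$ satisfies
\[
 \beta_n:=\|v_n\|_q^{-2}\int b(U_n,v_n)\le\tfrac12(G_{g_n}f_n,f_n)+o(1).
\]
In particular $\beta_n$ is bounded. For every measurable set $\Omega$,
H\"older's inequality and the lower bound on $b$ give
\begin{equation}\label{holder}
 \int_\Omega|f_n|^q\le C\beta_n^{q/2}
 \Big(\int_\Omega(|U_n|+|v_n|)^q\Big)^{1-q/2}.
\end{equation}
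So $|f_n|^q$ is tight and uniformly integrable. Let $f$ be a weak limit
of $f_n$. Truncating $f_n$ to bounded spinors with bounded support, on
which $G_0$ is compact, and using \eqref{param}, we get
$(G_{g_n}f_n,f_n)\to(G_0f,f)$. Since $U_n\to U$ and $v_n\to0$ in measure,
Taylor's formula and weak lower semicontinuity give
$\liminf\beta_n\ge\frac12(\cN_z^{-1}f,f)$. Thus
\[
 \mathcal Q(f):=(\cN_z^{-1}f,f)-(G_0f,f)\le0,\qquad (f,w_i)=0.
\]
The second variation of (F1) at $U$ shows that $\mathcal Q\ge0$ on
$\{(f,z)=0\}$. So $f$ is a minimizer there, and $\cN_z^{-1}f-G_0f$ is a
multiple of $z$. Pairing with $U$ shows that this multiple is zero. By
(F2), $w=G_0f$ belongs to $T_z\mathcal M$. Then $0=(f,w)=(\cN_zw,w)$, so
$f=0$. It follows that $\beta_n\to0$, which contradicts \eqref{holder}
for $\Omega=M$.

By \eqref{identity}, \eqref{coercive} and Young's inequality,
\[
 I_{g_n}(u_n)\ge J_{g_n}(t_nu_n)\ge L_{g_n}(Z_n)-C\|e_{g_n}(Z_n)\|_q^2 .
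\]
For large $n$ the right-hand side is at least $E_n$, a contradiction.
\end{proof}

From now on $\delta$ and $C_*$ are fixed, and every metric satisfies
$\dist(g,g_0)<\delta$.

\subsection{Wells}

\begin{Def}
A ball $\cB$ is a \textit{well} for $g$ if some $u\in\mathcal E_g$ with
$\mu_\cB(u)>1-\eta$ has $I_g(u)$ strictly less than both $E_0$ and the
infimum of $I_g$ on the collar of $\cB$.
\end{Def}

\begin{Prop}\label{well}
Let $\cB$ be a well for $g$. If $\dist(g',g)$ is small enough, then
\eqref{SY} for $g'$ has a $C^1$ solution $\psi$ of energy less than $E_0$
such that $D_{g'}\psi$ is a local minimizer of $I_{g'}$ and
$\mu_\cB(D_{g'}\psi)\ge1-2\eta$.
\end{Prop}
\begin{proof}
The projections $1-\Pi_g$ and $1-\Pi_{g'}$ identify $\mathcal E_{g'}$
with $\mathcal E_g$. They change $\mu_\cB$ and $(Gu,u)/\|u\|_q^2$ by a
uniformly small amount. So the strict inequalities persist for $g'$, with
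the collar narrowed to $|\mu_\cB-(1-2\eta)|\le\eta/2$.

Write $G=G_{g'}$, and maximize $(Gu,u)$ over $u\in\mathcal E_{g'}$ with
$\|u\|_q=1$ and $\mu_\cB(u)\ge1-2\eta$. The supremum $\nu_1$ exceeds
$\nu$, and maximizing sequences avoid the narrowed collar. Ekeland's
principle gives such a sequence with
\[
 \nu_1|u_n|^{q-2}u_n-Gu_n-\phi_n\to0\quad\text{in }L^{2^*},
\]
where $\phi_n\in\ker D_{g'}$ is bounded. Since $G\colon L^q\to L^1$ is
compact, a subsequence converges almost everywhere to a solution $u$ of
the limiting equation. For $v_n=u_n-u$, the Brezis--Lieb lemma gives
$\nu_1\|v_n\|_q^q=(Gv_n,v_n)+o(1)$.

Take smooth functions $\varphi_i$ with small supports and
$\sum\varphi_i^2=1$. The commutators $[G,\varphi_i]$ are compact from
$L^q$ to $L^{2^*}$. Using (F1) in almost Euclidean charts, and then
$q<2$, we obtain for any $\nu_2\in(\nu,\nu_1)$
\[
 (Gv_n,v_n)\le\nu_2\sum\|\varphi_iv_n\|_q^2+o(1)\le\nu_2\|v_n\|_q^2+o(1).
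\]
Since $\|v_n\|_q\le1+o(1)$, this forces $v_n\to0$. Hence $u$ is an
interior maximizer, and a multiple of $|u|^{q-2}u$ solves \eqref{SY} with
energy $I_{g'}(u)$. It is $C^1$ by \cite[Appendix]{Is11}.
\end{proof}

\section{The energy of test spinors}\label{sec:test}

\subsection{Bubbles in a flat region}

Let $g$ be flat on $B_{2\rho}(\xi)$. We say that a spinor $\Psi$ on
$M\setminus\{\xi\}$ has \textit{pole} $\Psi_0^\ga$ if its \textit{regular
part} $\Psi'=\Psi-\Psi_0^\ga$ is smooth and harmonic on $B_{2\rho}(\xi)$.
On each sphere $|y|=r\le\rho$, the mean of $\Psi'$ is $\Psi'(\xi)$ and
the mean of $y\cdot\Psi'$ is zero. Put
\[
 R(a,b)=|a+b|^{2^*}-|a|^{2^*}-2^*|a|^{2^*-2}\langle a,b\rangle,
\]
so that $0\le R(a,b)\le C(|a|^{2^*-2}|b|^2+|b|^{2^*})$. We define the
renormalized volume
\begin{align*}
 \cV(\Psi)&=\lim_{r\to0}\Big(\int_{M\setminus B_r(\xi)}|\Psi|^{2^*}
            -\int_{|y|>r}|\Psi_0|^{2^*}\Big)\\
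 &=\int_{M\setminus B_\rho(\xi)}|\Psi|^{2^*}-\int_{|y|>\rho}|\Psi_0|^{2^*}
            +\int_{B_\rho(\xi)}R(\Psi_0,\Psi').
\end{align*}
Suppose that $\Psi$ and $\tilde\Psi$ have the same pole, and that their
$L^{2^*}$ norms outside $B_\rho(\xi)$ are $O(\rho^{-(m-1)/2})$. The second
formula, interior estimates and scaling give
\begin{equation}\label{Lip}
 |\cV(\Psi)-\cV(\tilde\Psi)|\le C\rho^{-(m+1)/2}\|\Psi-\tilde\Psi\|_{2^*}.
\end{equation}

\begin{Lem}\label{flat}
Let $w\in C^1(M)$, $Z=\chi_\rho z_P+\vr w$ and
$f=\nabla\chi_\rho\cdot\Psi_0+D_gw$. As $\lm\to0$,
\begin{gather*}
 \|e_g(Z)-\vr f\|_q^q=O(\lm^m|\ln\lm|),\qquad
 L_g(Z)=E_0+\vr^2\mathcal A+\vr^{2^*}\mathcal C+o(\lm^m),\\
 \mathcal A=(\nabla\chi_\rho\cdot\Psi_0,w)+\tfrac12(D_gw,w),
\end{gather*}
where $\mathcal C$ is continuous in $(\xi,\ga,w)$. The estimates are
uniform on compact sets of data. If $f=0$, then $\Psi=\chi_\rho\Psi_0+w$
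is harmonic away from $\xi$, and
\[
 \mathcal A=-\tfrac\omega2\langle\ga,\Psi'(\xi)\rangle,\qquad
 \mathcal C=-\cV(\Psi)/2^*.
\]
\end{Lem}
\begin{proof}
Write $\chi$ for $\chi_\rho$. The spinor
$e_g(\chi z)=\nabla\chi\cdot z+(\chi-\chi^{2^*-1})|z|^{2^*-2}z$ is
supported in an annulus, where $z=\vr(\Psi_0+\lm|y|^{-m}\ga+O(\lm^2))$.
Hence $e_g(Z)=\vr f+O(\vr\lm(\lm+|y|)^{-2})$, which gives the first
estimate. Next we have the exact formula
\begin{equation}\label{taylor}
 L_g(Z)=L_g(\chi z)+\vr(e_g(\chi z),w)+\tfrac12\vr^2(D_gw,w)
        -\tfrac1{2^*}\int_MR(\chi z,\vr w).
\end{equation}
Use $\langle\nabla\chi\cdot z,z\rangle=0$ in the first term. In the last
term use dominated convergence, noting that $|\Psi_0|^{2^*-2}=|y|^{-2}$
is locally integrable. Since $\vr^{2^*}=m\lm\vr^2$, we obtain the
expansion with
\begin{align*}
 \mathcal C={}&\int_{\R^m}\Big(\frac{\chi^2-1}2-\frac{\chi^{2^*}-1}{2^*}\Big)|y|^{-2m}
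 -\frac1{2^*}\int_MR(\chi\Psi_0,w)\\
 &+\int\Big\langle\frac{\nabla\chi\cdot\ga}{m|y|^m}
 +\frac{\chi-\chi^{2^*-1}}{|y|^2}\Psi_0,\ w\Big\rangle .
\end{align*}

If $f=0$, then $\mathcal A=\frac12(\nabla\chi\cdot\Psi_0,w)$, and
$w=\Psi'+(1-\chi)\Psi_0$ on $B_\rho(\xi)$. Since
$\nabla\chi\cdot\Psi_0=\chi'|y|^{1-m}\ga$, the spherical means of $\Psi'$
give the value of $\mathcal A$. They also give
\[
 \mathcal C+\frac{\cV(\Psi)}{2^*}
 =-\int_{\R^m}\Big(\frac12(1-\chi)^2|y|^{-2m}
 +\frac1m\chi'(1-\chi)|y|^{1-2m}\Big).
\]
This vanishes by integration by parts in $|y|$.
\end{proof}

In case C, the Green kernel in a flat ball has the form
$G_g(x,x')=G_0(x,x')+Q_g(x,x')$. Here $Q_g$ is smooth and harmonic in
$x$, and $Q_g(x,x')^*=Q_g(x',x)$. The \textit{mass endomorphism} is
$\mm_g(\xi)=Q_g(\xi,\xi)$. We write
$\Psi^g_{\xi,\ga}=\omega G_g(\cdot,\xi)\ga$. This spinor has pole
$\Psi_0^\ga$, and its regular part at $\xi$ is $\omega\,\mm_g(\xi)\ga$.

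The Dirac operator also acts on the bundle with fiber the real Clifford
algebra. There it is odd and commutes with right multiplication.
Therefore $Q_g$ takes values in the odd part of the real Clifford
algebra. For $m\le6$ the self-adjoint odd elements are the three-forms,
so $\mm_g$ is a real three-form. If $m=4$, it is closed. Indeed,
$\sum e_i\,\partial_{x_i}Q_g=0$ and $\sum(\partial_{x_i'}Q_g)\,e_i=0$,
and the four-form parts of these identities combine to give $d\mm_g=0$.

\subsection{A perturbation with a volume deficit}

\begin{Lem}\label{deficit}
In cases B and C there are tensors $h_*$, supported in $B_4\setminus B_2$
and arbitrarily small in $C^2$, such that the metrics
$g_d=\exp h_*(\cdot/d)$ have the following properties as $d\to0$, for
some $c>0$.
\begin{itemize}
\item[$(1)$] In case C, $\cV(\Psi^{g_d}_{0,\ga})\le-cd^{-m}$ for all unit
$\ga$, and $d^{m-1}\mm_{g_d}(d\,\cdot)\to0$ in $C^\infty$ near $0$.
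\item[$(2)$] In case B, evaluation at $0$ maps $\ker D_{g_d}$ onto
$\mathbb S^+$. There are positive spinors $\Psi_\ga$, linear in
$\ga\in\mathbb S^-$ and harmonic away from $0$, with pole $\Psi_0^\ga$,
with $\Psi_\ga'(0)=0$, and with $\cV(\Psi_\ga)\le-cd^{-4}$ for $|\ga|=1$.
\end{itemize}
\end{Lem}
\begin{proof}
Choose a small function $\varphi\not\equiv0$, supported in
$\{\frac14<|x|<\frac12\}$, that is the product of a radial function of
$(x_1,x_2)$ and a radial function of $(x_3,\dots,x_m)$. Let $S$ be the
identity matrix with its upper $2\times2$ block replaced by
\[
 \begin{pmatrix}1+\partial_2^2\varphi&-\partial_1\partial_2\varphi\\
 -\partial_1\partial_2\varphi&1+\partial_1^2\varphi\end{pmatrix}.
\]
Then $\diver S=0$, $\int(\det S-1)=0$ and $\det S\not\equiv1$. Put
$a=(\det S)^{1/m}$ and define $\tilde h$ by $e^{-\tilde h/2}=S/a$. This
tensor is invariant under $\mathrm O(2)\times\mathrm O(m-2)$. Every point
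is fixed by $m-2$ reflections of this group with orthogonal normals, so
$\Theta_{\tilde h}=0$ by (R). Formula \eqref{Dh} and $\diver S=0$ now show
that $a^{1/2}\ga$ is harmonic for every constant spinor $\ga$. Since
$m\ge3$, strict concavity gives
\begin{equation}\label{serre}
 \int_{\R^m}(a^{2^*/2}-1)=\int_{\R^m}\big((\det S)^{1/(m-1)}-1\big)<0.
\end{equation}

Let $h_*$ be the image of $\tilde h$ under the inversion
$x\mapsto x/|x|^2$, so that the pulled back metric is
$|x|^{-4}\exp h_*$. By conformal covariance, the Kelvin transform
$a(x/|x|^2)^{1/2}\Psi_0$ is harmonic for $\exp h_*$ away from $0$. Hence
$\Psi_*=a(dx/|x|^2)^{1/2}\Psi_0$ is harmonic for $g_d$ on
$B_2\setminus\{0\}$. By \eqref{serre}, $\cV(\chi\Psi_*)=-2cd^{-m}+O(1)$
for some $c>0$.

Put $w=-G_{g_d}(\nabla\chi\cdot\Psi_0)$, with $\ga\in\mathbb S^-$ in case
B. In that case $\nabla\chi\cdot\Psi_0$ is a negative spinor, hence
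orthogonal to the kernel. So in both cases $\chi\Psi_*+w$ is harmonic
away from $0$, and $\|w\|_{2^*}=O(1)$. By \eqref{Lip} with $\rho=d$,
adding $w$ changes $\cV$ by $O(d^{-(m+1)/2})=o(d^{-m})$. This proves the
first claim in (1).

If $\Phi$ is harmonic for $g_d$ on $B_{1/2}$, Green's formula with
$\chi_{1/2}\Psi_*$ gives
\[
 \omega\langle\ga,\Phi(0)\rangle=-(\nabla\chi_{1/2}\cdot\Psi_0^\ga,\Phi)
 \quad\text{for every }\ga.
\]
Hence $w(0)=O(1)$. In case B the same formula shows that evaluation on
$\ker D_{g_d}$ is close to evaluation on $\ker D_{g_0}$ when $h_*$ is
small, uniformly in $d$. So we can subtract a harmonic spinor with value
$w(0)$ at $0$ and with norm $O(1)$. Another use of \eqref{Lip} proves
(2).

Finally, let $G_*$ be the Green kernel of $\exp h_*$ on $\R^m$, which
exists because $h_*$ is small. It is equivariant under
$\mathrm O(2)\times\mathrm O(m-2)$, so its mass endomorphism vanishes on
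$B_2$ by (R). In the coordinates $x/d$, and with the cut-off centered at
$0$,
\[
 G_{g_d}(\cdot,\xi)-\chi_{1/d}G_*(\cdot,\xi)
 =-G_{g_d}\big(\nabla\chi_{1/d}\cdot G_*(\cdot,\xi)\big).
\]
The right-hand side tends to zero in $L^{2^*}$, uniformly for
$|\xi|\le1$, because $G_*(\cdot,\xi)$ is in $L^{2^*}$ near infinity. The
left-hand side is harmonic in each variable on $B_1\times B_1$, so it
tends to zero in $C^\infty_{\rm loc}$ there.
\end{proof}

\subsection{The role of the Weyl tensor}

Let $y'$ be the projection of $y$ to $\R^4=\mathbb H$. Let $X$ and $Y$ be
the vector fields $\mathbf iy'$ and $\mathbf jy'$, identified with
one-forms, and put $H=X\otimes Y+Y\otimes X$. Then $\tr H=0$, $Hy=0$,
$\diver H=0$ and $|H|^2=2|y'|^4$. Moreover,
\begin{align*}
 \sum(\partial_iH_{jl})H_{lk}\,dy^i\wedge dy^j\wedge dy^k
 &=|y'|^2(dX\wedge X+dY\wedge Y)+2(\mathbf ky')\wedge X\wedge Y\\
 &=6|y'|^2\,\iota_{y'}(dy^1\wedge\dots\wedge dy^4).
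\end{align*}
Let $h=aF(|y|)H$. Derivatives of $F$ do not contribute to the quadratic
term of \eqref{Theta}, since $H^2$ is symmetric. Averaging over spheres,
we may therefore replace the part of the bracket in \eqref{pairing} that
is quadratic in $a$ by
\begin{equation}\label{weyl}
 \tfrac14a^2\lm F^2|y'|^4\big(1-3\langle e_1e_2e_3e_4\cdot\ga,\ga\rangle\big).
\end{equation}
This is negative when $e_1e_2e_3e_4\cdot\ga=\ga$. Reflecting $H$
exchanges the two eigenspaces. We fix $H$ and $\ga$ so that the last
factor is $-2$, with $\ga\in\mathbb S^-$ in case B.

\begin{Lem}\label{weylwell}
Let $\cB=B_r(x_0)$, $y=x-x_0$, and let $g_a=\exp(h+a\chi_{r/2}(y)H(y))$.
In case A assume that $h=O(|y|^3)$, and in case B that $h=0$ on $\cB$.
For every small $a\ne0$ there is $u\in\mathcal E_{g_a}$ with
$\mu_\cB(u)>1-\eta$ and $I_{g_a}(u)<E_0$.
\end{Lem}
\begin{proof}
We keep $a$ fixed, center $z$ at $x_0$, and let $\lm\to0$. We have
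\[
 L_{g_a}(\chi_rz)=E_0+\tfrac12\int\chi_r^2\langle(D_{g_a}-D_0)z,z\rangle+O(\lm^m).
\]
In case A take $Z=\chi_rz$. The terms of \eqref{pairing} not covered by
\eqref{weyl} are $O(\kappa^2(\lm+|y|)^6)$. Since $m\ge7$, we get
$L_{g_a}(Z)\le E_0-ca^2\lm^4+O(\lm^5)$. By \eqref{source},
$|e_{g_a}(Z)|\le C|y|^2|z|$. Hence $\|e_{g_a}(Z)\|_q=O(\lm^s)$ for every
$s<3$. As $3q>5$, Lemma~\ref{upper} gives $I_{g_a}(D_{g_a}Z)<E_0$.

In case B the three-forms in \eqref{pairing} do not contribute, since
$\ga$ is chiral. The cubic remainder is $O(\kappa^2\lm|y|^6)$, so
\[
 L_{g_a}(\chi_rz)\le E_0-ca^2\lm^4|\ln\lm|+O(\lm^4).
\]
On $\cB$ we have $(A-I)y=0$, $\tr(A-I)=O(|y|^4)$ and
$|\diver A|+|\Theta|=O(|y|^3)$. By \eqref{source} and its limit as
$\lm\to0$, the spinor $f=D_{g_a}(\chi_r\Psi_0)$, computed away from
$x_0$, is bounded, and
\[
 e_{g_a}(\chi_rz)=\vr f+O\big(\vr\lm(\lm+|y|)^{-1}\big).
\]
Since $f$ is a negative spinor, $w=-G_{g_a}f$ is a bounded positive
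spinor with $D_{g_a}w=-f$, and $(f,w)=0$. For $Z=\chi_rz+\vr w$, formula
\eqref{taylor} gives $L_{g_a}(Z)=L_{g_a}(\chi_rz)+O(\lm^4)$. Also
$e_{g_a}(Z)=O(\vr\lm(\lm+|y|)^{-2})$, so $\|e_{g_a}(Z)\|_q^q=O(\lm^4)$.
Lemma~\ref{upper} again gives $I_{g_a}(D_{g_a}Z)<E_0$. In both cases
$\mu_\cB(D_{g_a}Z)\to1$.
\end{proof}

\section{Construction of the wells}\label{sec:wells}

The following statement is the inductive step in the proof of
Theorem~\ref{main}. We prove it separately in the three cases.

\begin{Prop}\label{induction}
There are classes $\cG_j$, $j\ge2$, of metrics $g=\exp h$ with
$\dist(g,g_0)<\delta$ and $h(0)=0$ that have the following properties.
\begin{itemize}
\item[$(1)$] The class $\cG_2$ contains metrics for which a dilate of $h$
is supported in $B_1$ and is arbitrarily small in $C^2$.
\item[$(2)$] For $g\in\cG_j$ and $\alpha>0$ there is $g'\in\cG_{j+1}$
with $\|g'-g\|_{C^j}<\alpha$ that has a well contained in $B_\alpha$.
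\end{itemize}
\end{Prop}

\subsection{Dimensions $m\ge7$}

\step{Step 1. A Ricci-flat model.}
Use cylindrical coordinates $(\varrho,\phi,\zeta)$ on $\R^3$ and the
harmonic polynomial $V=2\zeta^3-3\zeta\varrho^2$. Weyl's static metric
\[
 e^{2V}dt^2+e^{-2V}\big(e^{2k}(d\varrho^2+d\zeta^2)+\varrho^2d\phi^2\big),
 \qquad
 dk=\varrho(V_\varrho^2-V_\zeta^2)\,d\varrho+2\varrho V_\varrho V_\zeta\,d\zeta,
\]
is Ricci-flat (see \cite[Chapter~20]{Exact}). With $k(0)=0$, the function
$k$ is $\varrho^2$ times a quartic polynomial on $\R^3$, so the metric is
smooth on $\R^4$. Let $\bar g$ be its product with $\R^{m-4}$. To leading
order the curvature components $R_{titj}$ are given by the Hessian of
$V$. Thus $\mathrm{Rm}(0)=0$ and $\nabla\mathrm{Rm}(0)\ne0$. Every point
is fixed by $m-2$ isometric reflections with orthogonal normals: one in
$t$, one in a meridian plane, and $m-4$ in the flat factor.

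In normal coordinates $y$ at a point $\xi$ near $0$ we have
$(\ln\bar g)y=0$ and (see \cite[Section~5]{LP})
\[
 (\ln\bar g)_{ij}=-\tfrac13R_{ikjl}y^ky^l
 -\tfrac16\nabla_nR_{ikjl}y^ky^ly^n+O(|y|^4).
\]
Both displayed terms are trace-free and divergence-free, by Ricci
flatness and the contracted Bianchi identity. Let $h^\xi$ be the
trace-free part of $\ln\bar g$, so that $\exp h^\xi$ is conformal to
$\bar g$. Then
\[
 h^\xi=O(|y|^2),\quad\nabla h^\xi=O(|y|),\quad
 h^\xi y=O(|y|^5),\quad\diver h^\xi=O(|y|^3).
\]
The same bounds hold for $\chi_\rho h^0$, uniformly in $\rho$. For any of
these tensors, \eqref{source} gives
\begin{equation}\label{A1}
 |(D-D_0)z|\le C|y|^3|z|\le C\lm^3|y|^{-(m-1)/2},
\end{equation}
where the last step uses $m\ge7$. The right-hand side has norm
$C\rho\lm^3$ in $L^q(B_\rho)$.

By (R), the terms of \eqref{pairing} that contain $\Theta$ integrate to
zero on every sphere $|y|=r$. Also $\tr(A-I)\ge c|h|^2$, and the odd part
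of $h^\xi$ has a nonzero cubic term. Integrating over $|y|\le\lm$ gives
\begin{equation}\label{A2}
 \int_{|y|\le\lm}\langle(D-D_0)z,z\rangle\ge c\lm^6,
\end{equation}
and the integral over each larger sphere is nonnegative. The constants in
\eqref{A1} and \eqref{A2} do not depend on $\rho$ or $\xi$.

\step{Step 2. The test family.}
Let $g=\exp\big((\chi_\rho h^0)(\cdot/d)\big)$. Its tensor has a dilate
supported in $B_1$ of size $O(\rho^3)$ in $C^2$. In this step we work in
the coordinates $x/d$ and center all cut-offs at $0$. On $B_{\rho/2}$ the
metric is conformal to $\bar g$. Let $\hat z_P$ be the standard bubble in
the normal coordinates at $\xi$, transported to $g$ by conformal
covariance, and set
\[
 Z_P=\chi_{\rho/2}\hat z_P+(\chi_{1/d}-\chi_{\rho/2})z_P .
\]
This is a test family for small $\lm$ and $|\xi|$. At $\xi=0$ it equals
$\chi_{1/d}z_P$, and the outer cut-off contributes $O(d^3\lm^3)$ to
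$\|e_g\|_q$ and $O(\lm^m)$ to $L_g$.

On the normal ball $|y|<\rho/8$ we apply \eqref{A1} and \eqref{A2} to
$h^\xi$. Outside this ball, $\vr^{-1}Z_P$ is Lipschitz in $\xi$ for the
$C^1$ norm, uniformly in $\lm$. So there we may replace $\xi$ by $0$, at
a cost of $O(|\xi|\vr)$ in $\|e_g\|_q$ and $O(|\xi|\vr^2)$ in $L_g$, and
use Step~1 for $\chi_\rho h^0$. Since $\vr\le C\lm^3$, the result is
\[
 \|e_g(Z_P)\|_q\le\big(C\rho+Cd^3+C_{\rho,d}|\xi|\big)\lm^3,\qquad
 L_g(Z_P)\ge E_0+\big(c-C_{\rho,d}(|\xi|+\lm)\big)\lm^6 .
\]
Fix $\rho$ and $d$ small. Then, for some $c,C>0$ and all small $\lm$ and
$|\xi|$,
\begin{equation}\label{A3}
 \|e_g(Z_P)\|_q\le C\lm^3,\qquad\uL_g(Z_P)\ge E_0+c\lm^6 .
\end{equation}
For every $j$, let $\cG_j$ consist of the metrics that agree near $0$
with one of these models and satisfy \eqref{A3} for its family $Z_P$.
This gives part (1) of Proposition~\ref{induction}.

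\step{Step 3. The well.}
Let $g\in\cG_j$. Choose $x_0\ne0$ close to $0$ on the $x_m$-axis. The
model is invariant under translation along this axis, so
$h=O(|x-x_0|^3)$. Take $r<|x_0|$ so small that \eqref{A3} holds on the
rim of $\cB=B_r(x_0)$, and let $g_a$ be as in Lemma~\ref{weylwell}.

Suppose that $(\lm,\xi)$ is on the rim, or that $\xi$ is close to $0$.
Then $\lm+|x-\xi|\ge cr$ on $B_{r/2}(x_0)$, so $Z_P$ and $\nabla Z_P$ are
$O(\vr)$ there. Replacing $g$ by $g_a$ thus changes $e(Z_P)$ by
$O(a\lm^3)$ and $L(Z_P)$ by $O(a\lm^6)$. For small $a$ the bounds
\eqref{A3} persist at all these parameters. Hence $g_a\in\cG_{j+1}$, and
$I_{g_a}\ge E_0$ on the collar by Proposition~\ref{lower}. By
Lemma~\ref{weylwell}, $\cB$ is a well. This proves
Proposition~\ref{induction} in case A.

\subsection{Four-manifolds with harmonic spinors}

Let $K$ be a compact set near which $g$ is flat. We say that $g$ is
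\textit{protected} on $K$ if the following two conditions hold for
$\xi\in K$.
\begin{itemize}
\item Evaluation at $\xi$ maps $\ker D_g$ onto $\mathbb S^+$.
\item There are positive spinors $\Psi_{\xi,\ga}$, continuous in $\xi$
and linear in $\ga\in\mathbb S^-$, which are harmonic away from $\xi$,
have pole $\Psi_0^\ga$ and regular part zero at $\xi$, and satisfy
$\cV(\Psi_{\xi,\ga})<0$ for $|\ga|=1$.
\end{itemize}
This property extends from a point to a neighborhood, and it persists
under $C^1$-small changes of $g$ supported in a fixed compact set
disjoint from $K$. Indeed, moving the pole or changing the metric
produces a small error of negative chirality. We remove it with the Green
operator, subtract a small harmonic spinor to normalize the regular part,
and use \eqref{Lip}.

Let $\cG_j$ consist of the metrics that are protected at $0$. Part (1) of
Proposition~\ref{induction} is Lemma~\ref{deficit}(2).

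\begin{Lem}\label{protected}
If $g$ is protected on $K$, there is a test family, defined for
$\xi\in K$ and small $\lm$, with $\uL_g(Z_P)\ge E_0+c\lm^4$. The constant
$c$ and the range of $\lm$ are uniform under the small changes of $g$
just described.
\end{Lem}
\begin{proof}
Write $\ga=\ga^++\ga^-$. Choose $\phi\in\ker D_g$ with $\phi(\xi)=\ga^+$,
depending linearly on $\ga^+$ and continuously on $\xi$. For a large
constant $N$, apply Lemma~\ref{flat} to
\[
 w=\Psi_{\xi,\ga^-}-\chi_\rho\Psi_0^{\ga^-}-N\phi .
\]
Here $f=\nabla\chi_\rho\cdot\Psi_0^{\ga^+}$ does not depend on $N$. Since
$w$ is a positive spinor, $(D_gw,w)=0$. The mean of $w$ on each sphere
$|y|=r\le\rho$ is $-N\ga^+$, so $\mathcal A=N\omega|\ga^+|^2$. Therefore
\[
 \uL_g(Z_P)\ge E_0+(N\omega-C)\vr^2|\ga^+|^2+\vr^{2^*}\mathcal C+o(\lm^4),
\]
with $C$ independent of $N$. Fix $N>C/\omega$. At $\ga^+=0$ we have
$\mathcal C=-\cV/2^*>0$. So $\mathcal C$ has a positive lower bound when
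$|\ga^+|$ is small. For the other $\ga$, the term of order
$\vr^2=(4\lm)^3$ dominates.
\end{proof}

Now let $g\in\cG_j$. Choose $\cB=B_r(x_0)$ near $0$, with $r<|x_0|$ and
with the rim in the domain of the family of Lemma~\ref{protected}. Let
$g_a$ be as in Lemma~\ref{weylwell}. For small $a$, this metric is
protected at $0$ and on the annulus $\frac34r\le|\xi-x_0|\le\frac54r$.
Choose $\lm_1$ small, independently of $a$. For rim parameters with
$\lm\le4\lm_1$, the center lies in this annulus, and
Lemma~\ref{protected} for $g_a$ gives a test family with
$\uL_{g_a}\ge E_0$. The part of the rim with $\lm\ge\lm_1$ is compact, so
there the family for $g$ still satisfies $\uL_{g_a}\ge E_0$ when $a$ is
small. By Proposition~\ref{lower} and Lemma~\ref{weylwell}, $\cB$ is a
well for $g_a\in\cG_{j+1}$. This settles case B.

\subsection{Prescribing the jets of the mass endomorphism}

We are now in case C. Let $\mathcal J_k$ be the space of polynomial
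three-forms of degree at most $k$, required to be closed if $m=4$. Write
$j^k$ for the Taylor polynomial of degree $k$ at $0$, so that
$j^k\mm_g\in\mathcal J_k$.

Adding a three-form $\Theta$ to $D_0$ changes the mass at $\xi$, to first
order, by
\[
 -\int G_0(\xi,x)\Theta(x)G_0(x,\xi)\,dx
 =\omega^{-2}\int\mathsf K(\xi-x)\Theta(x)\,dx,
\]
where $\mathsf K(x)=|x|^{2-2m}-2|x|^{-2m}x\wedge\iota_x$.

\begin{Lem}\label{span}
The polynomials $j^k\big(\mathsf K(\cdot-x)\Theta\big)$ span
$\mathcal J_k$ as $\Theta$ ranges over $\Lambda^3\R^m$ and $x$ over any
nonempty open subset of $\R^m\setminus\{0\}$.
\end{Lem}
\begin{proof}
Direct differentiation gives
\[
 2(m-1)(m-2)^2\,\mathsf K=\mathsf s(\partial)|x|^{4-2m},\qquad
 \mathsf s(\zeta)=(m-4)|\zeta|^2-(m-2)\,\zeta\wedge\iota_\zeta .
\]
In particular the forms in question are closed if $m=4$. Let
$F\mapsto\langle c(\partial),F\rangle(0)$ be a functional that
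annihilates them, where $c(\zeta)$ is a polynomial three-form. By
analyticity, $(\mathsf sc)(\partial)|x|^{4-2m}=0$ on $\R^m\setminus\{0\}$.

No nonzero polynomial $p$ satisfies $p(\partial)|x|^{4-2m}=0$ there. To
see this, take $p$ homogeneous and write it as a sum of terms
$|\zeta|^{2i}p_l(\zeta)$, with $p_l$ harmonic and homogeneous of degree
$l$. Since $4-2m<2-m$, each $\Delta^i|x|^{4-2m}$ is a nonzero multiple of
a negative power $|x|^s$. Moreover,
\[
 p_l(\partial)|x|^s=s(s-2)\cdots(s-2l+2)\,p_l(x)|x|^{s-2l},
\]
and spherical harmonics of different degrees are independent.

Hence $\mathsf s(\zeta)c(\zeta)=0$. The eigenvalues of $\mathsf s(\zeta)$
are $(m-4)|\zeta|^2$ and $-2|\zeta|^2$, so $c=0$ if $m\ne4$. If $m=4$,
we get $\iota_\zeta c=0$. By exactness of the Koszul complex,
$c=\iota_\zeta c'$ for a polynomial four-form $c'$. The functional is
then $\langle c'(\partial),dF\rangle(0)$, which vanishes on
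$\mathcal J_k$.
\end{proof}

The next lemma realizes such three-form potentials by metrics. Put
$\mm_g^d=d^{m-1}\mm_g(d\,\cdot)$, and fix a Euclidean norm on
$\mathcal J_k$.

\begin{Lem}\label{control}
For integers $k\ge0$ and $l\ge1$ there are $\theta,N_0>0$ with the
following property. Let $g$ be flat on $B_{d/\theta}$, let $N\ge N_0$,
and put $t=N^{-l}$ and $s=N^{-(l+1)/2}$. There are tensors $h_\beta$,
supported in $B_{4d}\setminus B_{2d}$ and continuous in $C^\infty$ as
$\beta$ ranges over the closed unit ball of $\mathcal J_k$, such that the
metrics $g_\beta=\exp(h+h_\beta)$ satisfy
\begin{itemize}
\item[$(1)$] $\dist(g_\beta,g)\le Cs$ and
$\|h_\beta\|_{C^j}\le C_js(N/d)^j$;
\item[$(2)$] $|\cV(\Psi^{g_\beta}_{0,\ga})-\cV(\Psi^g_{0,\ga})|\le Csd^{-m}$
for all unit $\ga$;
\item[$(3)$] the polynomials $j^k\mm^d_{g_\beta}$ cover the ball of radius
$t/2$ about $j^k\mm_g^d$.
\end{itemize}
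The constants do not depend on $g$, $d$ or $N$.
\end{Lem}
\begin{proof}
We work in the coordinates $x/d$. With $\rho=1/(2\theta)$ and the cut-off
centered at $0$, we have
\[
 G_g(\cdot,\xi)=\chi_\rho G_0(\cdot,\xi)
 -G_g\big(\nabla\chi_\rho\cdot G_0(\cdot,\xi)\big).
\]
The uniform bound on $G_g$ and interior estimates show that $Q_g$ and all
its derivatives are $O(\theta^{m-1})$ on $B_4\times B_4$.

By Lemma~\ref{span}, choose distinct points of $B_4\setminus\overline B_2$
and coordinate three-forms $\Theta_i$ that give a basis of
$\mathcal J_k$. Approximate the point masses by functions $\varphi_i^2$
with disjoint supports. We obtain linear coordinates $\beta_i$ on
$\mathcal J_k$ such that $\Theta_\beta=\sum\beta_i\varphi_i^2\Theta_i$
satisfies
\begin{equation}\label{basis}
 j^k\Big(-\int G_0(\cdot,x)\Theta_\beta(x)G_0(x,\cdot)\,dx\Big)=\beta .
\end{equation}

Suppose for example that $\Theta_i=dx^1\wedge dx^2\wedge dx^3$. On the
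support of $\varphi_i$ let $h_\beta$ be zero except for the block
\[
 a\begin{pmatrix}\cos Nx_1&\pm\sin Nx_1\\ \pm\sin Nx_1&-\cos Nx_1\end{pmatrix},
 \qquad a=\sqrt{8|\beta_i|}\,s\varphi_i,
\]
in the rows and columns $2,3$, where $\pm$ is the sign of $\beta_i$. The
first row of $A$ is that of the identity. So the large derivative
$\partial_1A$ does not enter $\diver A$, and in \eqref{Theta} it
contributes exactly $\pm\frac12N\sinh^2(a/2)\,\Theta_i$. The other terms
of \eqref{Theta} are $O(s^2)$. Since $Ns^2=t$, we obtain
\[
 T:=D_{g_\beta}-D_g=T_1+t\Theta_\beta+T_2 .
\]
Here $T_1$ is the part linear in $h_\beta$. Its coefficients are $s$
times bounded smooth functions times sines and cosines of frequency $N$.
The first-order operator $T_2$ has coefficients $O(s^2)$. As $t\le s$,
this proves (1).

We have $\Psi^{g_\beta}_{0,\ga}-\Psi^g_{0,\ga}=-G_{g_\beta}T\Psi^g_{0,\ga}$,
which is $O(s)$ in $L^{2^*}$. So (2) follows from \eqref{Lip} and
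scaling. For (3), use
\[
 G_{g_\beta}-G_g=-G_gTG_g+G_gTG_{g_\beta}TG_g
\]
and restrict to the diagonal near $0$. The spinors $TG_g(\cdot,\xi)$ and
their $\xi$-derivatives are $O(s)$ in $L^q$, so the last term contributes
$O(s^2)$ to the $k$-jet. So does $T_2$. The contribution of $T_1$ is an
oscillatory integral, which is $O(N^{-n})$ for every $n$ by integration
by parts. With \eqref{basis} and $s^2=t/N$ we get
\[
 j^k\mm^d_{g_\beta}-j^k\mm_g^d=t\big(\beta+O(\theta+N^{-1})\big).
\]
Choose $\theta$ and $N_0$ so that the error is at most $\frac12$.
Brouwer's theorem gives (3).
\end{proof}

\subsection{Dimensions $3\le m\le6$ without harmonic spinors}

In case C, let $\cG_j$ consist of the metrics that are flat near $0$ and
satisfy
\[
 \mm_g(x)=O(|x|^{4j}),\qquad\cV(\Psi^g_{0,\ga})<0\quad\text{for all unit }\ga .
\]

\step{Step 1. The first metric.}
Apply Lemma~\ref{control} with $k=7$ and $l=4$ to the metric $g_{d_0}$ of
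Lemma~\ref{deficit}, at the scale $d=\theta d_0$. First fix $N$ so large
that the change in $\cV$ is less than $\frac12cd_0^{-m}$ and that
$h_\beta(d_0\,\cdot)$ is small in $C^2$. This is possible because
$sN^2=N^{-1/2}$, and the choice is independent of $d_0$. Then take $d_0$
so small that $|j^7\mm^d_{g_{d_0}}|<t/2$. Some $g_\beta$ has
$j^7\mm_{g_\beta}=0$ and so lies in $\cG_2$. This proves part (1) of
Proposition~\ref{induction}.

\step{Step 2. Raising the order of vanishing.}
Let $g\in\cG_j$. Apply Lemma~\ref{control} with $k=4j+8$, $l=m-2+4j$ and
$N=1/d$, and let $d\to0$. Then $s=d^{(m-1+4j)/2}$, and
\[
 \|h_\beta\|_{C^j}\le Cd^{(m-1)/2},\qquad sd^{-m}\le d^{1/2},\qquad
 |j^k\mm_g^d|\le Cd^{m-1+4j}=Cdt .
\]
The second bound uses $j\ge2$ and $m\le6$. Fix $d$ small. We obtain a
compact family of metrics $g_\beta$, all flat on $B_{2d}$ and within
$\alpha$ of $g$ in $C^j$, whose jets $j^k\mm_{g_\beta}$ cover a
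neighborhood of $0$ in $\mathcal J_k$. By continuity,
$\cV(\Psi^{g_\beta}_{\xi,\ga})\le-c$ for all $\beta$, all unit $\ga$ and
all $\xi$ near $0$.

Take the test family of Lemma~\ref{flat} with
$w=\Psi^{g_\beta}_{\xi,\ga}-\chi_d\Psi_0$. Uniformly in $\beta$, and for
small $\lm$ and $|\xi|$, Lemmas~\ref{flat} and~\ref{upper} give
\begin{align}
 \uL_{g_\beta}(Z_P)&\ge E_0-C\lm^{m-1}|\mm_{g_\beta}(\xi)|+c\lm^m,\label{C1}\\
 I_{g_\beta}(D_{g_\beta}Z_P)&\le E_0
 -\tfrac12\omega^2\vr^2\langle\mm_{g_\beta}(\xi)\ga,\ga\rangle
 +C\lm^m|\ln\lm|.\label{C2}
\end{align}

\step{Step 3. The well.}
The closed form
\[
 \mathsf p=\mathrm d\big(|x|^{4j+4}(1-|x|^2)^2x_1\,dx^2\wedge dx^3\big)\in\mathcal J_k
\]
vanishes on the unit sphere and is $O(|x|^{4j+4})$ at the origin. On the
segment $\{x_1e_1:0<x_1<1\}$ it is a multiple of
$dx^1\wedge dx^2\wedge dx^3$, and the coefficient takes both signs. So
there are $x_*\in B_1$ and a unit spinor $\ga_*$ with
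$\langle\mathsf p(x_*)\ga_*,\ga_*\rangle>0$.

Let $r\to0$ and put $\tau=r^{k+1/2}$. The coefficients of
$\tau\mathsf p(\cdot/r)$ are $O(r^{1/2})$. Hence some $g'=g_\beta$ has
$j^k\mm_{g'}=\tau\mathsf p(\cdot/r)$. Then $g'\in\cG_{j+1}$. By
compactness of the family, Taylor's formula gives
\[
 \mm_{g'}(\xi)=\tau\big(\mathsf p(\xi/r)+O(r^{1/2})\big)
 \qquad\text{for }|\xi|=O(r).
\]
On the rim of $B_r$ we have $|\mathsf p(\xi/r)|\le C\lm/r$. Since
$\tau/r\to0$, estimate \eqref{C1} gives there
\[
 \uL_{g'}(Z_P)\ge E_0-C\tau r^{1/2}\lm^{m-1}+\tfrac12c\lm^m
 \ge E_0-C\tau^mr^{m/2}.
\]
By Proposition~\ref{lower}, the same lower bound holds for $I_{g'}$ on
the collar. On the other hand, take $P=(\tau r^{1/4},rx_*,\ga_*)$ and
$u=D_{g'}Z_P$. Then $\mu_{B_r}(u)\to1$, and \eqref{C2} gives
\[
 I_{g'}(u)\le E_0-c\tau^mr^{(m-1)/4}.
\]
As $(m-1)/4<m/2$, the ball $B_r$ is a well for $g'$ when $r$ is small.
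This completes the proof of Proposition~\ref{induction}.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\step{Step 1. The metric and the solutions.}
Start with a metric of $\cG_2$ that is $C^0$-close to $g_0$, and apply
Proposition~\ref{induction}(2) for $j=2,3,\dots$ with numbers
$\alpha_j\to0$. Each well provides a neighborhood of its metric in which
Proposition~\ref{well} applies. Choose $\alpha_j$ to decrease so fast
that the metrics converge in $C^\infty$ and that the limit $g=\exp h$
lies in all these neighborhoods. We may also require
$\dist(g,g_0)<\delta$ and $\|g-\hat g\|_{C^0}<\alpha$. Note that
$h(0)=0$.

For this metric we obtain $C^1$ solutions $\psi_j$ of energy less than
$E_0$ and balls $\cB_j$ shrinking to $0$. The spinor
$u_j=D_g\psi_j=|\psi_j|^{2^*-2}\psi_j$ is a local minimizer of $I_g$ and
satisfies $\mu_{\cB_j}(u_j)\ge1-2\eta$. Its energy $I_g(u_j)$ equals
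$\|u_j\|_q^q/(2m)$. Lemma~\ref{conc} shows that the energies tend to
$E_0$ and that $\|u_j-\chi D_0z_{P_j}\|_q\to0$, with $\lm_j,\xi_j\to0$.
Hence $\|\psi_j-\chi z_{P_j}\|_{2^*}\to0$. This proves (2) and the first
assertion of (1).

The metric $g$ is not locally conformally flat, by the choice of $g_0$.
When $\hat g$ is round, this follows instead from Kuiper's theorem,
because by (F1) no nonzero solution on the round sphere has energy less
than $E_0$.

\step{Step 2. Uniqueness of the maximum point.}
Rescale by $\lm_j$ about $\xi_j$. The metrics converge smoothly to the
Euclidean one, and along subsequences the spinors converge in $L^{2^*}$
to a bubble $z$ of scale one. Small-energy regularity (see
\cite[Appendix]{Is11} or \cite[Section~3.1]{LT}) gives locally uniform
convergence. Since $z$ has no zeros, the convergence is then locally
smooth. The same regularity estimate, on balls of radius $\lm_j$, shows
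that $\lm_j^{(m-1)/2}|\psi_j|$ is small outside $B_{R\lm_j}(\xi_j)$ for
large $R$ and $j$. The function $|z|^2$ has a unique maximum, which is
nondegenerate. So $|\psi_j|$ has a unique maximum for large $j$, and we
discard the other terms.

\step{Step 3. Nonvanishing on the sphere.}
Let $\hat g$ be round. Then $g$ is conformal to the compactification of
$(\R^m,\exp h)$. By Proposition~\ref{induction}(1), and by taking the
$\alpha_j$ small, we may assume after a dilation and a conformal change
that $g$ is as $C^2$-close to the round metric as we wish. We use the
following estimate from \cite[Section~5.5]{WX}, whose proof applies for
every $m\ge3$. As $g$ tends to the round metric in $C^2$, the Green
kernels satisfy
\[
 |G_g(x,x')-G_{S^m}(x,x')|\le\epsilon\,|x-x'|^{1-m},\qquad\epsilon\to0,
\]
where $|x-x'|$ is the chordal distance. This bound is invariant under the
conformal group of the round sphere.

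Pull $\psi_j$ back by the conformal map that turns $z_{P_j}$ into a
Killing spinor $\Xi_j$ of constant length $(m/2)^{(m-1)/2}$. The result
$\Phi_j$ satisfies $\Phi_j-\Xi_j\to0$ in $L^{2^*}$ and
$\Phi_j=G_j(|\Phi_j|^{2^*-2}\Phi_j)$, where $G_j$ obeys the same kernel
bound. Since $|\Phi_j|^{2^*-2}\to m/2$ in $L^m$, the
Hardy--Littlewood--Sobolev inequality gives
\[
 \|\Phi_j\|_s\le C_s\|\Phi_j\|_{ms/(m+s)}+o(1)\|\Phi_j\|_s,
 \qquad2^*<s<\infty .
\]
By absorption and interpolation, $\Phi_j$ is bounded in every $L^s$.
Hence $|\Phi_j|^{2^*-2}\Phi_j-\frac m2\Xi_j\to0$ in $L^{2m}$. Subtracting
the identity $\Xi_j=\frac m2G_{S^m}\Xi_j$ gives
$\limsup\|\Phi_j-\Xi_j\|_\infty\le C\epsilon$. For small $\epsilon$ and
large $j$, the solution $\psi_j$ therefore has no zeros. It is then
smooth by elliptic regularity. This proves (3). \qed

\end{document}
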